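\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\JJ}{{\mathcal J}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title{A short proof of the stability theorem for nonlocal Lawson cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the results of D\'avila, del Pino and Wei on nonlocal
minimal Lawson cones: existence, uniqueness and, for small $s$, instability up to
dimension 6 and stability in dimension 7. The proof needs no numerical
integration, no limit $s\to0$ and no estimate of the aperture of the cone.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<s<1$, and let $E\subset\R^N$ be an open set with boundary $\Sigma$ and
exterior unit normal $\nu$. The fractional perimeter of Caffarelli, Roquejoffre
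and Savin \cite{crs} measures the interaction of $E$ with its complement through
the kernel $|x-x'|^{-N-s}$. One calls $\Sigma$ a {\em nonlocal minimal surface} if
$$
H^s_\Sigma(x)=\text{p.v.}\int_{\R^N}
\frac{\chi_E(x')-\chi_{\R^N\setminus E}(x')}{|x-x'|^{N+s}}\,dx'
$$
vanishes at all its regular points. The second variation is then governed by the
{\em nonlocal Jacobi operator}
$$
\JJ^s_\Sigma[h](x)=\text{p.v.}\int_\Sigma
\frac{h(x')-h(x)\,\nu(x)\cdot\nu(x')}{|x-x'|^{N+s}}\,dx' .
$$
As in \cite{ddw1}, a nonlocal minimal cone $\Sigma$, smooth away from the origin,
is {\em stable} if for every $h\in C_0^\infty(\Sigma\setminus\{0\})$ the quantity
$Q(h)=-\int_\Sigma\JJ^s_\Sigma[h]\,h$, that is
\begin{equation}\label{Q}
Q(h)=\int_\Sigma\int_\Sigma
\frac{\frac12(h(x)-h(x'))^2-(1-\nu(x)\cdot\nu(x'))\,h(x)^2}{|x-x'|^{N+s}}\,dx\,dx',
\end{equation}
is nonnegative.

\medskip
For $m,n\ge1$, $N=m+n$ and $\alpha>0$, consider
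$$
C_\alpha=\{(y,z)\in\R^m\times\R^n:\ |z|=\alpha|y|\}.
$$
When $m,n\ge2$, one of these cones has zero classical mean curvature. It is the
Lawson cone \cite{lawson}, and by Simons' theorem \cite{simons} it is unstable for
$N\le7$. D\'avila, del Pino and Wei \cite{ddw1,ddw2} discovered that the nonlocal
analogs exist and behave differently in dimension 7. We reprove their two theorems.

\begin{theorem}\label{thm1}
Let $m,n\ge1$ and $0<s<1$. Exactly one of the cones $C_\alpha$, $\alpha>0$, is a
nonlocal minimal surface. It is denoted by $C_m^n(s)$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $0<s\le 1/500$. Then $C_m^n(s)$ is unstable whenever $N\le6$, and stable
whenever $N=7$. If $3\le N\le6$, it is unstable for every $0<s<1$.
\end{theorem}

In \cite{ddw1} the range of $s$ is not explicit. Stability is reduced there to a
comparison of two integrals, which are evaluated numerically at $s=0$. Since then,
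Caselli \cite{caselli} has shown that stable cones in the plane are flat for small
$s$, and Palatucci \cite{palatucci} that $C_4^3(s)$ is minimizing for small $s$.

The closest work is that of Gui, Qian, Wei and Zhao \cite{gqwz}. They decide the
stability of $C_m^n(s)$ for all $m,n,s$, which is much more than
theorem~\ref{thm2} and includes its last assertion. They expand the difference of
the two integrals in the moments of a random variable $t$, and bound those moments
by convexity and comparison of spherical densities. Along the way the aperture is
located by a study of Bessel functions, and $N=6$ requires separate estimates on
three ranges of $s$. For $N=7$ they follow the cone as $s$ increases from $0$;
positivity at $s=0$ is the subject of their Appendix C.

\medskip
Our starting point is the same series. Two observations make it unnecessary to
know where the cone lies.
\begin{itemize}
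\item The minimal aperture minimizes a convex weighted sum of the moments, and the
moments of an equator are an average of the moments over all apertures. Hence the
equator bounds that sum from above (proposition~\ref{prop equator}). This settles
$3\le N\le6$ in one computation.
\item For $N=7$, log-convexity of $\Gamma$ bounds the series from below in terms of
the mean of $(1-t)^{-2}$. This mean is an elementary function, and it is large
enough for {\em every} aperture (proposition~\ref{prop I}).
\end{itemize}

The other ingredients are known, and we include their proofs. The criterion in
proposition~\ref{prop criterion} comes from the ground state substitution of
\cite{ddw1}; see also \cite{fs}. The form \eqref{mean curv} of the minimality
equation, its monotonicity in the aperture, its use to simplify the criterion, and
the series \eqref{series} are all in \cite[Section 2]{gqwz}. For the Simons cone in
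$\R^8$, a similar series is estimated by log-convexity in \cite[Section 4]{dw}. Our
account of \cite{gqwz} rests on its first two sections and the outline given there,
so we claim no priority for the closed formulas in proposition~\ref{prop I}.

\medskip
Section~\ref{sect exist} contains the proof of theorem~\ref{thm1}, and
section~\ref{sect equator} the comparison with the equator. The stability criterion
is derived in section~\ref{sect jacobi} and applied in section~\ref{sect stab}.

\section{Existence and uniqueness}\label{sect exist}

Throughout, $(x)_k=x(x+1)\cdots(x+k-1)$ and
$$
p=\frac{N-2}2,\qquad q=\frac s2,\qquad \beta=p-q,\qquad
\gamma=p+q+1=\frac{N+s}2 .
$$
Let $E=\{|z|>\alpha|y|\}$ and $\Sigma=C_\alpha$. Write $\alpha=b/a$ with $a,b>0$,
$a^2+b^2=1$, and use $\lambda=a^2\in(0,1)$ as parameter. The link
$\Lambda=\Sigma\cap S^{N-1}$ consists of the points $\omega=(a\omega_1,b\omega_2)$
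with $\omega_1\in S^{m-1}$, $\omega_2\in S^{n-1}$, and
$\nu(\omega)=(b\omega_1,-a\omega_2)$. We denote by $\E$ the average over
$(\omega_1,\omega_2)$. The coordinates $u=\omega_1\cdot e_1$ and
$v=\omega_2\cdot e_1$ are then independent symmetric random variables. For the base
point $\xi=(ae_1,be_1)$ we have
\begin{equation}\label{products}
\begin{gathered}
t:=\xi\cdot\omega=\lambda u+(1-\lambda)v,\qquad \xi\cdot\nu(\omega)=ab\,(u-v),\\
\nu(\xi)\cdot\nu(\omega)=t-(2\lambda-1)(u-v).
\end{gathered}
\end{equation}
In the coordinates $x=e^\tau\omega$ on $\Sigma$,
$$
\frac{dx}{|x-\xi|^{N+s}}=e^{\beta\tau}K(\tau,t)\,d\tau\,d\omega,
\qquad K(\tau,t)=(2\cosh\tau-2t)^{-\gamma}.
$$
Near $\xi$, each of $\tau^2$, $1-t$ and $|u-v|$ is $O(|x-\xi|^2)$, and
$|x-\xi|^{2-N-s}$ is locally integrable on $\Sigma$. Since also $|\beta|<\gamma$,
\begin{equation}\label{finite}
\E\int_\R\big(\tau^2+1-t+|u-v|\big)\cosh(\beta\tau)\,K(\tau,t)\,d\tau<\infty .
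\end{equation}

For $|\kappa|<\gamma$ let $G_\kappa(t)=\int_\R\cosh(\kappa\tau)K(\tau,t)\,d\tau$.
Expand $K$ in powers of $t$ and use the beta integral
$\int_\R e^{\kappa\tau}(2\cosh\tau)^{-r}d\tau
=\Gamma(\frac{r+\kappa}2)\Gamma(\frac{r-\kappa}2)/(2\Gamma(r))$. This gives
\begin{equation}\label{G}
2\Gamma(\gamma)\,G_\kappa(t)=\sum_{j\ge0}\frac{(2t)^j}{j!}\,
\Gamma\Big(\frac{\gamma+j+\kappa}2\Big)\Gamma\Big(\frac{\gamma+j-\kappa}2\Big),
\qquad |t|<1 .
\end{equation}
As $(2k)!=4^kk!\,(\frac12)_k$, for $\kappa=\beta$ the coefficient of $t^{2k-1}$ is
$kc_k$, where
$$
c_k=\frac{\Gamma(k+p)\Gamma(k+q)}{k!\,(\frac12)_k}>0 .
$$
Finally, we introduce the polynomials $\mu_k(\lambda)=\E\,t^{2k}$, $k\ge1$. They are
convex in $\lambda$ because $t$ is affine in $\lambda$, and $\mu_1$ is strictly
convex.

\medskip
\noindent{\bf Proof of theorem~\ref{thm1}.}
By rotations and dilations, $\Sigma$ is minimal if and only if
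$H^s_\Sigma(\xi)=0$. The field $(x-\xi)|x-\xi|^{-N-s}$ has divergence
$-s|x-\xi|^{-N-s}$. We apply the divergence theorem to $E$ and to its complement,
outside $B_\varepsilon(\xi)$, and subtract. The two fluxes through
$\partial B_\varepsilon(\xi)$ differ by $O(\varepsilon^{1-s})$, there is no flux at
infinity, and $x\cdot\nu(x)=0$ on $\Sigma$. Therefore
\begin{equation}\label{mean curv}
H^s_\Sigma(\xi)=\frac2s\int_\Sigma\frac{\xi\cdot\nu(x)}{|x-\xi|^{N+s}}\,dx
=\frac{2ab\,|\Lambda|}{s}\ \E\big[(u-v)\,G_\beta(t)\big].
\end{equation}
(If $|t|=1$ then $u=v$, and the last integrand is read as $0$.)

By \eqref{finite} and the symmetry $(u,v)\mapsto(-u,-v)$, the function
$|u-v|\,G_\beta(|t|)$ is integrable. So we may insert \eqref{G} and integrate term
by term. The even powers of $t$ contribute nothing, by the same symmetry, while
$2k\,\E[(u-v)t^{2k-1}]=\mu_k'(\lambda)$. Thus $\Sigma$ is minimal if and only if
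\begin{equation}\label{minimal}
f(\lambda):=\sum_{k\ge1}c_k\,\mu_k'(\lambda)=0 ,
\end{equation}
and this series converges absolutely for each $\lambda\in(0,1)$.

The terms are nondecreasing in $\lambda$, and the first is strictly increasing.
Hence the convergence is locally uniform, and $f$ is continuous and strictly
increasing. Moreover
$$
\mu_k'(0)=-2k\,\E v^{2k}<0<2k\,\E u^{2k}=\mu_k'(1),
$$
so monotone convergence gives $f(0^+)<0<f(1^-)$, with infinite values allowed.
It follows that $f$ has exactly one zero.
\qed

\medskip
Exchanging the two factors if necessary, we assume from now on that $m\ge n$.

\section{Minimal cones and the equator}\label{sect equator}

A coordinate of a uniformly distributed point of the equator $S^{N-2}$ has moments
$(\frac12)_k/(p+\frac12)_k$ of order $2k$. They control the moments of the minimal
cone in the following sense.

\begin{prop}\label{prop equator}
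If $N\ge3$ and $\lambda$ solves \eqref{minimal}, then
$$
\sum_{k\ge1}c_k\,\mu_k(\lambda)\le
\sum_{k\ge1}c_k\,\frac{(\frac12)_k}{(p+\frac12)_k}.
$$
\end{prop}

\noindent{\bf Proof.}
We claim that there is a random variable $B\in[0,1]$, independent of $(u,v)$, such
that $Bu+(1-B)v$ has the law of a coordinate on $S^{N-2}$. For $n=1$ take $B=1$.

For $n\ge2$ we use the classical relation between beta and gamma variables. If
$X,X'$ are independent gamma variables of shape $\frac{\ell-1}2$ and scale $1$, then
$(X-X')/(X+X')$ is independent of $X+X'$. Its density is proportional to
$(1-r^2)^{(\ell-3)/2}$, which is the density of a coordinate on $S^{\ell-1}$. Take
such pairs $X,X'$ for $\ell=m$ and $Y,Y'$ for $\ell=n$, independent of each other,
and set
$$
u=\frac{X-X'}{X+X'},\qquad v=\frac{Y-Y'}{Y+Y'},\qquad B=\frac{X+X'}{X+X'+Y+Y'} .
$$
Then $u,v,B$ are independent, and
$$
Bu+(1-B)v=\frac{(X+Y)-(X'+Y')}{(X+Y)+(X'+Y')} .
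$$
Since $X+Y$ and $X'+Y'$ form such a pair for $\ell=N-1$, the claim follows.

By the claim and the convexity of $\mu_k$, with $\E$ now averaging over $B$,
$$
\frac{(\frac12)_k}{(p+\frac12)_k}=\E\,\mu_k(B)
\ge\mu_k(\lambda)+(\E B-\lambda)\,\mu_k'(\lambda).
$$
Multiply by $c_k$ and sum. The terms in $\mu_k'$ add up to zero by \eqref{minimal}.
\qed

\section{The Jacobi operator}\label{sect jacobi}

Let $\Sigma=C_m^n(s)$ and define
$$
\Psi(t)=\int_\R\big(t\cosh(\beta\tau)-1\big)K(\tau,t)\,d\tau .
$$
By \eqref{finite}, the mean $\E\,\Psi(t)$ is an absolutely convergent double
integral.

\begin{prop}\label{prop criterion}
The cone $C_m^n(s)$ is stable if and only if $\E\,\Psi(t)\ge0$.
\end{prop}

\noindent{\bf Proof.}
In \eqref{Q} put $h=|x|^{-\beta}\psi$, $x=e^\sigma\omega$ and
$x'=e^{\sigma+\tau}\omega'$. A prime on $\psi$ or $\nu$ will mean evaluation at
$x'$. We have
$$
\frac{dx\,dx'}{|x-x'|^{N+s}}=|x|^\beta|x'|^\beta\,dM,\qquad
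dM=K(\tau,\omega\cdot\omega')\,d\sigma\,d\tau\,d\omega\,d\omega' .
$$
The measure $dM$ and the region $\{K<R\}$ are invariant under $x\leftrightarrow x'$,
and also under $\tau\mapsto-\tau$. On this region each term can be integrated
separately, and its contribution to $Q(h)$ is
$$
\int_{K<R}\big[\nu\cdot\nu'\,e^{\beta\tau}\psi^2-\psi\psi'\big]\,dM
=\int_{K<R}\Big[\frac12(\psi-\psi')^2
+\big(\nu\cdot\nu'\cosh(\beta\tau)-1\big)\psi^2\Big]dM .
$$
Let $R\to\infty$. In the last term, the integral in $(\tau,\omega')$ does not depend
on $\omega$, by rotation invariance. According to \eqref{products} it equals
$|\Lambda|$ times
$$
\E\,\Psi(t)-(2\lambda-1)\,\E\big[(u-v)G_\beta(t)\big],
$$
and the second mean vanishes by \eqref{mean curv}. Therefore
$$
Q(h)=\frac12\int(\psi-\psi')^2\,dM
+|\Lambda|\;\E\,\Psi(t)\int_{\R\times\Lambda}\psi^2\,d\sigma\,d\omega .
$$
This proves stability when $\E\,\Psi(t)\ge0$.

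If $\E\,\Psi(t)<0$, take $\psi=\eta(\varepsilon\sigma)$ with
$0\ne\eta\in C_0^\infty(\R)$. Then
$\int_\R(\psi-\psi')^2d\sigma\le C\varepsilon\tau^2$, so the first term is
$O(\varepsilon)$ by \eqref{finite}. The second is a negative multiple of
$1/\varepsilon$. Hence $Q(h)<0$ for small $\varepsilon$.
\qed

\medskip
Suppose that $N\ge3$. Then $c_0=\Gamma(p)\Gamma(q)$ is finite, and $|t|<1$ almost
surely. Since $t$ is symmetric, only the even part of $\Psi=tG_\beta-G_0$
contributes to the mean, and \eqref{G} yields
\begin{equation}\label{series}
S:=\frac{2\Gamma(\gamma)}{c_0}\,\E\,\Psi(t)
=\E\Big[d_0+\sum_{k\ge1}\frac{c_k}{c_0}\,d_k\,t^{2k}\Big],
\qquad \frac{c_k}{c_0}=\frac{(p)_k(q)_k}{k!\,(\frac12)_k},
\end{equation}
where
$$
d_k=k-(k+q)\rho_k,\qquad
\rho_k=\frac{\Gamma(k+\frac\gamma2)^2}{\Gamma(k+p)\,\Gamma(k+q+1)} .
$$
It remains to find the sign of $S$.

\section{Stability and instability}\label{sect stab}

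The following bound is all that we need to know about the link in dimension 7.

\begin{prop}\label{prop I}
If $N=7$, then $I:=\E\,(1-t)^{-2}>3.02$ for every $\lambda\in(0,1)$.
\end{prop}

\noindent{\bf Proof.}
Write $1-t=w-b^2v$ with $w=1-a^2u$, and note that
$$
w-b^2=\tfrac12|ae_1-a\omega_1|^2,\qquad
w+b^2=\tfrac12|(1+b)e_1-(1-b)\omega_1|^2 .
$$
We use Newton's theorem: $\E\,|Re_1-r\omega_1|^{2-m}=R^{2-m}$ for $0<r\le R$ and
$m\ge3$.

\smallskip
\noindent{\bf Case $(m,n)=(6,1)$.}
Here $v=\pm1$, so Newton's theorem gives
$$
I=2(1-b^2)^{-2}+2(1+b)^{-4}.
$$
We have $(1-b^2)^{-2}\ge1+2b^2$. The convex function $(1+b)^{-4}$ lies above its
tangent at $b=\frac14$, hence above $0.73-1.32\,b$. Thus
$$
I\ge3.46-2.64\,b+4b^2\ge3.46-0.66^2>3.02 .
$$

\smallskip
\noindent{\bf Case $(m,n)=(4,3)$.}
Here $v$ is uniform on $[-1,1]$. Integrating in $v$ and using Newton's theorem,
$$
I=\frac1{2b^2}\,\E\Big[\frac1{w-b^2}-\frac1{w+b^2}\Big]
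=\frac1{b^2}\Big[\frac1{1-b^2}-\frac1{(1+b)^2}\Big]
=\frac{16}{2b\,(4-4b)(1+b)^2}.
$$
The four factors in the last denominator add up to $6$. Their product is therefore
at most $(\frac32)^4$, and $I\ge\frac{256}{81}>3.02$.

\smallskip
\noindent{\bf Case $(m,n)=(5,2)$.}
Here $v$ is the cosine of a uniform angle, and the mean of $(w-b^2v)^{-1}$ in $v$ is
$(w^2-b^4)^{-1/2}$. Hence the mean of $(w-b^2v)^{-2}$ in $v$ is
$a^{-2}\partial_u(w^2-b^4)^{-1/2}$. We integrate by parts against the density
$\frac34(1-u^2)$ of $u$; the boundary terms vanish. In the variable $w$ the result is
$$
I=\frac3{2a^6}\int_{b^2}^{1+a^2}\frac{(1-w)\,dw}{\sqrt{w^2-b^4}}
=\frac3{2a^6}\Big(\log\frac{1+a}{1-a}-2a\Big)
=\frac3{a^6}\int_0^a\frac{r^2\,dr}{1-r^2}.
$$
By the Cauchy--Schwarz inequality,
$$
I\ge\frac3{a^6}\,\frac{\big(\int_0^ar^3\,dr\big)^2}{\int_0^ar^4(1-r^2)\,dr}
=\frac{3}{16\,(a^3/5-a^5/7)} .
$$
The function $a^3/5-a^5/7$ is largest at $a^2=\frac{21}{25}$, where it equals
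$\frac2{25}(\frac{21}{25})^{3/2}<0.062$. So $I>3/0.992>3.02$.
\qed

\bigskip
\noindent{\bf Proof of theorem~\ref{thm2}.}
We apply proposition~\ref{prop criterion}.

\medskip
\noindent{\bf Stability for $N=7$.}
Now $p=\frac52$, and log-convexity gives
$\Gamma(k+\frac\gamma2)^2\le\Gamma(k+\frac32)\Gamma(k+q+2)$. This means
$\rho_k\le(k+q+1)/(k+\frac32)$, so that
$$
d_0\ge-\frac{s(2+s)}6,\qquad
d_k\ge\frac{k(1-2s)-s(1+\frac s2)}{2k+3}\ge\frac{k(1-4s)}{2k+3}\quad(k\ge1).
$$
For $k\ge1$ we also have $(q)_k/k!\ge q/k$, and hence
$$
\frac{c_k}{c_0}\ge\frac{(2k+1)(2k+3)}3\cdot\frac s{2k}.
$$
The series $\sum_{k\ge0}(2k+1)t^{2k}$ is the even part of $(1-t)^{-2}$, so its mean
is $I$. For $s\le\frac14$, \eqref{series} and proposition~\ref{prop I} now give
$$
S\ge\frac s6\big[(1-4s)(I-1)-2-s\big]\ge\frac s6\,(0.02-9.08\,s).
$$
This is positive for $0<s\le1/500$.

\medskip
\noindent{\bf Instability for $3\le N\le6$.}
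Let $0<s<1$. Now $\frac12\le p\le2$, so $\delta=\frac12(p-q-1)$ satisfies
$|\delta|\le\frac12$. With $\theta=k+\frac\gamma2$, Euler's product for $\Gamma$ and
the inequality $\sum_{j\ge0}(\theta+j)^{-2}\le(\theta-\frac12)^{-1}$ give
$$
\rho_k=\frac{\Gamma(\theta)^2}{\Gamma(\theta+\delta)\Gamma(\theta-\delta)}
=\prod_{j\ge0}\Big(1-\frac{\delta^2}{(\theta+j)^2}\Big)
\ge1-\frac{\delta^2}{k+\frac{p+q}2}.
$$
Since $q\le p$, it follows that $d_k\le\delta^2-q\le\frac14(1-s)^2$ for all $k$.
For $k=0$ we use instead $4\delta^2\le(p+q)(\frac12+q)$, which holds at $p=\frac12$
and $p=2$, and therefore in between by convexity. It gives $\rho_0\ge\frac14(3-s)$,
that is $d_0\le-\frac18s(3-s)$.

Next we use proposition~\ref{prop equator} and the fact that $(p)_k/(p+\frac12)_k$
increases with $p$:
$$
\sum_{k\ge1}\frac{c_k}{c_0}\,\mu_k(\lambda)
\le\sum_{k\ge1}\frac{(2)_k(q)_k}{k!\,(\frac52)_k}
=\frac{\Gamma(\frac52)\Gamma(\frac12-q)}{\Gamma(\frac12)\Gamma(\frac52-q)}-1
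=\frac{s(4-s)}{(1-s)(3-s)} .
$$
The first equality is Gauss's formula \cite[Theorem 2.2.2]{aar}, according to which
$\sum_{k\ge0}\frac{(x)_k(y)_k}{k!\,(z)_k}
=\frac{\Gamma(z)\Gamma(z-x-y)}{\Gamma(z-x)\Gamma(z-y)}$ for $x,y>0$ and $z>x+y$.
Inserting these bounds in \eqref{series}, we obtain
$$
S\le-\frac{s(3-s)}8+\frac{s(1-s)(4-s)}{4(3-s)}
=-\frac{s\,(1+4s-s^2)}{8(3-s)}<0 .
$$

\medskip
\noindent{\bf Instability for $N=2$.}
By symmetry $\lambda=\frac12$, so $4\,\E\,\Psi(t)=\Psi(1)+2\Psi(0)+\Psi(-1)$.
Clearly $\Psi(-1)<0$, and $\Psi(0)\le-\int_\R(2\cosh\tau)^{-2}d\tau=-\frac12$.
Here $\beta=-\frac s2$, and convexity of $\sinh$ on $(0,\infty)$ gives
$\cosh(\beta\tau)-1=2\sinh^2\frac{s\tau}4\le\frac{s^2}2\sinh^2\frac\tau2$. With
$r=e^{-|\tau|}$ we get
$$
\Psi(1)\le\frac{s^2}4\int_0^1r^{\frac s2-1}(1-r)^{-s}\,dr
\le\frac{s^2}4\int_0^1\big(r^{\frac s2-1}+(1-r)^{-s}\big)\,dr
=\frac s2+\frac{s^2}{4(1-s)} .
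$$
For $s\le\frac12$ this is less than $1$, and then $\E\,\Psi(t)<0$.
\qed

\begin{thebibliography}{99}

\bibitem{aar} G. E. Andrews, R. Askey and R. Roy, {\em Special functions},
Cambridge University Press, 1999.

\bibitem{crs} L. Caffarelli, J.-M. Roquejoffre and O. Savin,
{\em Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010), 1111--1144.

\bibitem{caselli} M. Caselli,
{\em Stable $s$-minimal cones in $\R^2$ are flat for $s\sim0$}, arXiv:2412.06318.

\bibitem{ddw1} J. D\'avila, M. del Pino and J. Wei,
{\em Nonlocal minimal Lawson cones}, arXiv:1303.0593.

\bibitem{ddw2} J. D\'avila, M. del Pino and J. Wei,
{\em Nonlocal $s$-minimal surfaces and Lawson cones},
J. Differential Geom. 109 (2018), 111--175.

\bibitem{dw} M. del Pino and J. Wei,
{\em Minimality of the Simons cone and entire minimal graphs for the fractional
perimeter}, arXiv:2612.00928.

\bibitem{fs} R. L. Frank and R. Seiringer,
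{\em Non-linear ground state representations and sharp Hardy inequalities},
J. Funct. Anal. 255 (2008), 3407--3430.

\bibitem{gqwz} C. Gui, Z. Qian, J. Wei and M. Zhao,
{\em Stability and exponent transitions for nonlocal Lawson cones},
arXiv:2612.03721.

\bibitem{lawson} H. B. Lawson, Jr.,
{\em The equivariant Plateau problem and interior regularity},
Trans. Amer. Math. Soc. 173 (1972), 231--249.

\bibitem{palatucci} G. Palatucci,
{\em A singular Lawson cone minimizing the fractional perimeter in dimension
seven}, arXiv:2611.33496.

\bibitem{simons} J. Simons, {\em Minimal varieties in Riemannian manifolds},
Ann. of Math. (2) 88 (1968), 62--105.

\end{thebibliography}

\end{document}
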